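\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\rm (\roman{enumi})}
\renewcommand{\labelenumi}{\rm \theenumi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\one}{{\bf 1}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Berry-Esseen bounds for large-time asymptotics of one-dimensional diffusion processes with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional stochastic differential equations whose solutions escape to infinity at linear speed. Kusuoka and Shiozawa proved a Berry-Esseen bound of order $t^{-1/2}$ in total variation under decay and smallness conditions on the derivatives of the coefficients. We remove the smallness condition and all regularity of the drift, and we find the optimal order for every rate of convergence of the coefficients. We also obtain the exact leading constant, and compute it for the Brownian motion on hyperbolic spaces of all dimensions. For measurable time-independent coefficients we give a necessary and sufficient condition for the Berry-Esseen bound.
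\end{abstract}

\section{Introduction}

Let $\sigma$ and $b$ be Borel functions on $[0,\infty)\times\R$, and let $X$ be a nonexploding weak solution of the stochastic differential equation (SDE)
\begin{equation}\label{eq:SDE}
dX_t=\sigma(t,X_t)dB_t+b(t,X_t)dt,\qquad X_0=x .
\end{equation}
Equations on a half-line are included, since the coefficients matter only on the range of $X$. Suppose that $X$ escapes to $+\infty$, and that $\sigma(t,y)$ and $b(t,y)$ approach positive functions $\sigma_\infty(t)$ and $b_\infty(t)$ as $y\to\infty$. Put
\begin{equation}\label{eq:F}
m(t):=\int_0^tb_\infty(s)ds,\qquad v(t):=\int_0^t\sigma_\infty(s)^2ds,\qquad F_t:=\frac{X_t-x-m(t)}{\sqrt{v(t)}} .
\end{equation}
We ask how far the law of $F_t$ is from that of a standard normal variable $Z$.

Kusuoka and Shiozawa \cite[Theorem 3.4]{KS24} used the Malliavin-Stein method to prove
\begin{equation}\label{eq:BE}
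\dTV(F_t,Z)\le Ct^{-1/2},\qquad t\ge1 .
\end{equation}
Their coefficients satisfy $0<\sigma_1\le\sigma\le\sigma_2$ and $0<b_1\le b\le b_2$, are $C^1$ in $y$, and obey
\begin{equation}\label{eq:KSdecay}
|\partial_y\sigma(t,y)|\le Cy^{-\alpha-1},\qquad|\partial_yb(t,y)|\le Cy^{-\beta-1}\qquad(y\ge1)
\end{equation}
with $\alpha>\frac12$ and $\beta>1$. They also require, for some $q>1$, the smallness condition
\begin{equation}\label{eq:KSsmall}
\sup_{t,y}\Big(\frac{q(q+1)}{q-1}(\partial_y\sigma)^2+2q\,\partial_yb\Big)<\frac{\sigma_1^2b_1^2}2 .
\end{equation}
Certain drifts with a singularity at a finite boundary are treated in \cite[Theorem 4.3]{KS24}. Without \eqref{eq:KSsmall}, their bound is $Ct^{-1/2}\log t$ \cite[Theorem 5.2]{KS24}. For the radial part of the Brownian motion on the hyperbolic space ${\mathbb H}^d$ they obtain \eqref{eq:BE} when $d>8$. For that process Shiozawa \cite{Shi23} had proved the order $t^{-1/2}$ in the Kolmogorov distance for $d\ge2$, and its sharpness for $d=2$ and for odd $d$. Related limit theorems for Markov chains are found in \cite{Ko01}.

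We first treat time-dependent coefficients. Below some level $L$ we assume only that the expected time spent there is finite. Above $L$, let $\varepsilon(y)$ and $\eta(y)$ be nonincreasing bounds for $|\sigma-\sigma_\infty|$ and $|b-b_\infty|$, and let $\omega(y,\cdot)$ bound the spatial modulus of continuity of $\sigma$ on $[y,\infty)$. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
\dTV(F_t,Z)\le C\bigg\{\frac1{\sqrt t}\Big(1+\int_0^t\eta\,dy\Big)+\frac1t\int_0^t\varepsilon\,dy+\Big(\int_0^{\sqrt t}\omega\big(L+\tfrac{b_1t}4,r\big)^2\frac{dr}r\Big)^{\frac12}\bigg\},
\end{equation}
and that the last term can be dropped for the Kolmogorov distance. Each of the three terms is attained (Theorem~\ref{thm:sharp}). In particular, \eqref{eq:KSsmall} and the logarithm in \cite[Theorem 5.2]{KS24} are both unnecessary, and \eqref{eq:BE} holds throughout the class \eqref{eq:KSdecay} if and only if $\alpha\ge\frac12$ and $\beta>1$. Theorem~\ref{thm:const} identifies the leading constant. On ${\mathbb H}^d$ it gives
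\[
\lim_{t\to\infty}\sqrt t\,\dTV(F_t,Z)=\frac1{\sqrt{2\pi}}\Big(\frac{\Gamma'}{\Gamma}(d-1)-\frac{\Gamma'}{\Gamma}\Big(\frac{d-1}2\Big)\Big)>0\qquad\mbox{for every }d\ge2 .
\]

The optimality of \eqref{eq:intro} refers to classes of equations. For time-independent coefficients we next settle the question for each individual equation. Here neither continuity nor convergence of the coefficients is assumed. We show that a bound of order $t^{-1/2}$ always holds after an explicit change of the space variable (Theorem~\ref{thm:hom}), and deduce a necessary and sufficient condition for \eqref{eq:BE} (Theorem~\ref{thm:iff}).

To prove \eqref{eq:intro} we split time at $t/2$. On $[0,t/2]$ we use the backward heat equation, as in Lindeberg's method. On $[t/2,t]$ the coefficients are uniformly close to their limits, and we use Girsanov's theorem and a perturbation estimate for martingales. Some regularity of $\sigma$ has to enter here, because Fabes and Kenig \cite{FK81} found continuous time-dependent coefficients with singular transition probabilities. For stability of densities under H\"older conditions see \cite{BK21}, and for Gaussian bounds under Dini conditions see \cite{DKL22}. We prove the auxiliary estimate we need directly, with Littlewood-Paley norms of the type introduced by Chemin and Lerner \cite{CL95}. In the time-independent case we pass from a local limit theorem for hitting times to one for the position. This idea comes from random walks in inhomogeneous environments \cite{LS11,DG13}.

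Section~\ref{sec:pre} collects the preliminary estimates. Section~\ref{sec:inh} contains the results for time-dependent coefficients and the application to ${\mathbb H}^d$. Section~\ref{sec:sharp} gives the lower bounds, and Section~\ref{sec:hom} deals with time-independent coefficients. A local limit theorem of classical type is proved in the Appendix.

\subsection*{Notations}

We set $\dTV(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$, where $A$ runs over the Borel sets; the definition in \cite{KS24} has an extra factor $\frac12$. The Kolmogorov distance $\dK$ is the same supremum over half-lines. Random variables stand for their laws in these symbols. We write $g_v$ for the centered normal density of variance $v$, $\Phi$ for the distribution function of $Z$, and $\|\cdot\|_p$ for the norm of $L^p(\R)$. Positive constants $c$ and $C$ may change at each occurrence.

\section{Preliminary}\label{sec:pre}

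We use the following standard facts. A one-dimensional SDE with bounded Borel coefficients and uniformly positive diffusion coefficient has a weak solution, which is unique in law and strong Markov \cite[Exercise 7.3.3 and Chapter 6]{SV79}. A process which solves such an SDE between two stopping times can be continued after the second one to a solution, on an enlarged probability space \cite[Section 6.1]{SV79}. We refer to this as localization.

\subsection{Estimates of occupation times}

The next assumption is in force whenever we consider \eqref{eq:SDE}.

\begin{ass}\label{ass0}
There are constants $L\ge1$, $K>0$, $0<\sigma_1\le\sigma_2$ and $0<b_1\le b_2$ such that
\begin{gather}
\sigma_1\le\sigma(t,y)\le\sigma_2,\quad b_1\le b(t,y)\le b_2\qquad(t\ge0,\ y\ge L),\label{eq:bounds}\\
(L-x)^++E[T]\le K,\qquad\mbox{where }T:=\int_0^\infty\one_{\{X_s\le L\}}ds.\label{eq:K}
\end{gather}
\end{ass}

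Put $\lambda:=b_1/\sigma_2^2$. If $|\sigma|\le\sigma_2$ and $b\ge b_1$ hold on the whole state space, as they do in \cite{KS24}, then It\^o's formula shows that
\begin{equation}\label{eq:super}
\exp(-\lambda X_s+\lambda b_1s/2)\quad\mbox{is a supermartingale.}
\end{equation}
In that case $P(X_s\le L)\le e^{\lambda(L-x)-\lambda b_1s/2}$, so \eqref{eq:K} holds with a single $K$ for all $x$ in a half-line $[x_0,\infty)$.

Let $\ell^z$ be the local time of $X$ at $z$, and put $Y:=X\vee L$. Tanaka's formula reads
\begin{equation}\label{eq:Tanaka}
Y_t=Y_0+M_t+\int_0^t\one_{\{X_s>L\}}b(s,X_s)ds+\frac12\ell^L_t,\qquad M_t:=\int_0^t\one_{\{X_s>L\}}\sigma(s,X_s)dB_s .
\end{equation}
We write $y_t:=L+b_1t/4$.

\begin{lem}\label{lem:occ}
The following hold for $t\ge1$, with $C$ depending only on $\sigma_2$, $b_1$ and $K$.
\begin{enumerate}
\item $E[\ell^z_\infty]+E\int_0^\infty\one_{(z,z+1]}(X_s)ds\le C$ for every $z\ge L$.
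\item $E\int_0^th(X_s)\one_{\{X_s>L\}}ds\le C\int_0^th(y)dy$ for every nonincreasing $h\ge0$.
\item $P(\inf_{s\in[t/2,t]}X_s\le y_t)\le C/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Above $L$ we have $\lambda b-\lambda^2\sigma^2/2\ge\lambda b_1/2$. The It\^o-Tanaka formula for $e^{-\lambda(X_s-z)^+}$ therefore gives
\[
\frac\lambda2E[\ell^z_\infty]+\frac{\lambda b_1}2E\int_0^\infty e^{-\lambda(X_s-z)}\one_{\{X_s>z\}}ds\le1,
\]
which proves (i). By (i), the left-hand side of (ii) is at most $th(t)+C\sum_{k=0}^{\lceil t\rceil-1}h(L+k)$. Since $L\ge1$ and $h$ is nonincreasing, (ii) follows.

By \eqref{eq:Tanaka}, $Y_s\ge L+M_s+b_1(s-T)$. If $T<t/8$ and $\sup_{s\le t}|M_s|\le b_1t/8$, then $X_s=Y_s>y_t$ on $[t/2,t]$. The inequalities of Markov and Doob now give (iii).
\end{proof}

\subsection{Martingales close to the Brownian motion}\label{sec:pert}

Let $a$ be a bounded Borel function on $[0,1]\times\R$, and let $N$ be a continuous martingale with $N_0=0$ and $d\langle N\rangle_s=(1+a(s,N_s))ds$. Put
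\[
\delta:=\sup|a|,\qquad w(r):=\sup_{s,\ |y-z|\le r}|a(s,y)-a(s,z)|,\qquad\Lambda:=\delta+\Big(\sum_{j\ge0}w(2^{-j})^2\Big)^{\frac12}.
\]
The constants in this subsection are absolute.

\begin{prop}\label{prop:Kol}
It holds that $\dK(N_1,Z)\le C\delta$.
\end{prop}

\begin{proof}
We may assume $\delta\le\frac12$. Fix $z$, write $u=1-s$, and let $G(s,y):=u^{-1/8}e^{-(y-z)^2/(4u)}$. For $A\in[\frac12,2]$,
\[
\partial_sG+\frac A2\partial_y^2G=\Big(\frac{1-2A}{8u}+\frac{(A-2)(y-z)^2}{8u^2}\Big)G\le0 .
\]
Hence $E[G(s,N_s)]\le1$ for $s<1$. The function $U(s,y):=\Phi((z-y)/\sqrt u)$ solves the backward heat equation and satisfies $|\partial_y^2U|\le Cu^{-7/8}G$. By It\^o's formula,
\[
|E[U(s,N_s)]-\Phi(z)|\le C\delta\int_0^1u^{-7/8}du .
\]
Letting $s\uparrow1$ gives $|P(N_1\le z)-\Phi(z)|\le C\delta$ whenever $z$ is not an atom of $N_1$. Right continuity extends this to all $z$.
\end{proof}

\begin{prop}\label{prop:TV}
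\begin{enumerate}
\item It holds that $\dTV(N_1,Z)\le C\Lambda$.
\item There is $\Lambda_0>0$ with the following property. If $\Lambda\le\Lambda_0$ and $a(s,\cdot)=0$ for $s$ near $1$, then the density $p$ of $N_1$ satisfies
\[
\|p-g_1-p^{(1)}\|_1\le C\Lambda^2,\qquad\mbox{where }p^{(1)}:=\frac12\int_0^1g_{1-s}''*(a(s,\cdot)g_s)\,ds .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\iota\in\{-1,1\}$. Put $q_s(dy):=e^{\iota y}P(N_s\in dy)$, $q_s^0(dy):=e^{\iota y}g_s(y)dy$ and $\gamma(\xi):=\frac12(\iota-i\xi)^2$. For a bounded measurable family $f=(f_s)_{0<s\le1}$ of finite signed measures, define ${\cal T}f$ through its Fourier transform:
\[
\widehat{({\cal T}f)_s}:=\int_0^s\gamma e^{(s-r)\gamma}\,\widehat{a(r,\cdot)f_r}\,dr .
\]
It\^o's formula for $e^{(\iota-i\xi)N_s}$ shows that $q=q^0+{\cal T}q$.

Take a Schwartz function $\psi_0$ with $\one_{[-1,1]}\le\hat\psi_0\le\one_{[-2,2]}$, and set $\hat\psi_j(\xi):=\hat\psi_0(2^{-j}\xi)-\hat\psi_0(2^{1-j}\xi)$ for $j\ge1$. At each point at most two of these functions are nonzero, so
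\begin{equation}\label{eq:LP}
\sum_{k\le j}\hat\psi_k(\xi)^2\ge\frac12,\qquad|\xi|\le2^j .
\end{equation}
Define
\[
n_j(f):=\sup_{0<s\le1}\sqrt s\,\|\psi_j*f_s\|_2,\qquad\|f\|_*:=\Big(\sum_{j\ge0}n_j(f)^2\Big)^{\frac12}.
\]
By \eqref{eq:LP}, $\sqrt s\|f_s\|_2\le\sqrt2\|f\|_*$. On the support of $\hat\psi_j$ we have $|\gamma|\le3\cdot4^j$ and ${\rm Re}\,\gamma\le1-4^j/8$. Moreover, splitting the integral at $s/2$ shows that $\int_0^s4^je^{-4^j(s-r)/8}r^{-1/2}dr\le Cs^{-1/2}$. Plancherel's theorem thus yields
\begin{equation}\label{eq:nj}
n_j(q^0)\le C2^{-j/2},\qquad n_j({\cal T}f)\le Cn_j(af).
\end{equation}

Let $\Psi$ be the probability density with $\hat\Psi(\xi)=(1-|\xi|)^+e^{-|\xi|}$, and let $\Psi_j:=2^j\Psi(2^j\cdot)$. Since $\Psi$ is a convolution of a probability density with the Cauchy density, $\Psi(y)\ge c/(1+y^2)$. Subadditivity gives $w(r)\le(1+2^jr)w(2^{-j})$, and so $w(|y|)|\psi_j(y)|\le Cw(2^{-j})\Psi_j(y)$. Consequently,
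\[
|\psi_j*(a(s,\cdot)f_s)-a(s,\cdot)(\psi_j*f_s)|\le Cw(2^{-j})\,\Psi_j*|f_s| .
\]
Together with \eqref{eq:nj} this gives
\begin{equation}\label{eq:comm}
n_j({\cal T}f)\le C\delta\,n_j(f)+Cw(2^{-j})\sup_s\sqrt s\,\big\|\Psi_j*|f_s|\big\|_2 .
\end{equation}
In particular, $\|{\cal T}f\|_*\le C\Lambda\|f\|_*$ whenever $\|f\|_*<\infty$.

We now show that $\|q\|_*$ is finite for small $\Lambda$. The numbers $S_J:=(\sum_{j\le J}n_j(q)^2)^{1/2}$ are finite, because the $q_s$ have bounded masses. Since $q_s\ge0$ and $\hat\Psi_j$ vanishes outside $[-2^j,2^j]$, \eqref{eq:LP} implies $\sqrt s\|\Psi_j*|q_s|\|_2\le\sqrt2S_j$. From $q=q^0+{\cal T}q$ and \eqref{eq:comm} we get $S_J\le C+C\Lambda S_J$. Hence $\|q\|_*\le C$ if $\Lambda\le\Lambda_0$ and $\Lambda_0$ is small. It follows that
\[
\|q-q^0\|_*=\|{\cal T}q\|_*\le C\Lambda,\qquad\|q-q^0-{\cal T}q^0\|_*=\|{\cal T}(q-q^0)\|_*\le C\Lambda^2 .
\]
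Take $s=1$ and both signs $\iota$, and use $\|h\|_1\le\|e^yh\|_2+\|e^{-y}h\|_2$. This proves (i), which is trivial for $\Lambda>\Lambda_0$. It also proves (ii), because $({\cal T}q^0)_1=e^{\iota y}p^{(1)}$.
\end{proof}

\section{Case of time-dependent coefficients}\label{sec:inh}

In this section we measure the coefficients against their limits as follows.

\begin{ass}\label{ass1}
Assumption~{\rm\ref{ass0}} holds, and $\sigma_\infty:[0,\infty)\to[\sigma_1,\sigma_2]$ and $b_\infty:[0,\infty)\to[b_1,b_2]$ are Borel functions. The functions $\varepsilon,\eta:[0,\infty)\to[0,\infty)$ are nonincreasing, and $\omega(y,r)$ is nondecreasing in $r$. For all $t\ge0$ and $y\ge L$,
\begin{gather*}
|\sigma(t,y)-\sigma_\infty(t)|\le\varepsilon(y),\qquad|b(t,y)-b_\infty(t)|\le\eta(y),\\
|\sigma(t,z)-\sigma(t,z')|\le\omega(y,|z-z'|)\qquad(z,z'\ge y).
\end{gather*}
\end{ass}

The last line imposes no continuity, since $\omega(y,r)=2\varepsilon(y)$ is allowed. Define $F_t$ by \eqref{eq:F}, recall that $y_t=L+b_1t/4$, and put
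\begin{gather*}
R_1(t):=\frac1{\sqrt t}\Big(1+\int_0^t\eta(y)dy\Big),\qquad R_2(t):=\frac1t\int_0^t\varepsilon(y)dy,\\
R_3(t):=\Big(\int_0^{\sqrt t}\omega(y_t,r)^2\frac{dr}r\Big)^{\frac12}.
\end{gather*}

\begin{thm}\label{thm:main}
Under Assumption~{\rm\ref{ass1}} there is a constant $C$, depending only on $\sigma_1,\sigma_2,b_1,b_2$ and $K$, such that for $t\ge1$
\[
\dK(F_t,Z)\le C\big(R_1(t)+R_2(t)\big),\qquad\dTV(F_t,Z)\le C\big(R_1(t)+R_2(t)+R_3(t)\big).
\]
\end{thm}

For polynomial decay the theorem takes the following form. Let
\[
r_\beta(t):=\begin{cases}t^{\frac12-\beta}&(\frac12<\beta<1),\\ t^{-\frac12}\log t&(\beta=1),\\ t^{-\frac12}&(\beta>1).\end{cases}
\]

\begin{cor}\label{cor:power}
Let Assumption~{\rm\ref{ass1}} hold with $\varepsilon(y)=C_0(y\vee1)^{-\alpha}$ and $\eta(y)=C_0(y\vee1)^{-\beta}$, where $\alpha>0$ and $\beta>\frac12$. Then the following hold for $t\ge2$.
\begin{enumerate}
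\item $\dK(F_t,Z)\le C(t^{-\alpha}+r_\beta(t))$.
\item If $\omega(y,r)\le C_0y^{-\alpha-1/2}r$, then $\dTV(F_t,Z)\le C(t^{-\alpha}+r_\beta(t))$.
\item If $\omega(y,r)\le C_0r^\theta$ for some $\theta>0$, then $\dTV(F_t,Z)\le C(t^{-\alpha}\sqrt{\log t}+r_\beta(t))$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $R_1(t)\le Cr_\beta(t)$ and $R_2(t)\le Ct^{-(\alpha\wedge\frac12)}$. In (ii), $R_3(t)\le Ct^{-\alpha}$. In (iii) we replace $\omega$ by $\omega\wedge2\varepsilon$ and obtain $R_3(t)^2\le Ct^{-2\alpha}\log t$.
\end{proof}

\begin{rem}\rm
Each of Assumptions 3.1, 4.1 and 5.1 of \cite{KS24}, with $\beta>\frac12$, implies the hypothesis of (ii) for large $L$. By \eqref{eq:super}, the constant is uniform in $x\ge x_0$. So \eqref{eq:BE} holds in all three settings as soon as $\alpha\ge\frac12$ and $\beta>1$, without \eqref{eq:KSsmall}.
\end{rem}

When the other two terms are negligible, we can also find the constant in front of $t^{-1/2}$.

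\begin{thm}\label{thm:const}
Let Assumption~{\rm\ref{ass1}} hold with $\int_0^\infty\eta(y)dy<\infty$ and $R_2(t)+R_3(t)=o(t^{-1/2})$. Then the finite limit $\mu:=\lim_{t\to\infty}(E[X_t\vee L]-x-m(t))$ exists, and
\[
\dTV\Big(F_t,\ Z+\frac{\mu}{\sqrt{v(t)}}\Big)=o(t^{-1/2}).
\]
In particular, $\sqrt{v(t)}\,\dTV(F_t,Z)$ and $\sqrt{v(t)}\,\dK(F_t,Z)$ both converge to $|\mu|/\sqrt{2\pi}$.
\end{thm}

\subsection{Estimates on the two halves of the time interval}

Fix $t\ge1$ and a Borel set $A$. Below, the constants depend only on $\sigma_1,\sigma_2,b_1,b_2$ and $K$. For $s\le t/2$ put
\[
u(s,y):=P\big(y+m(t)-m(s)+\sqrt{v(t)-v(s)}\,Z\in A\big).
\]
Since $v(t)-v(s)\ge\sigma_1^2t/2$, we have
\begin{equation}\label{eq:du}
|\partial_y^ku|\le Ct^{-k/2}\quad(k=1,2,3),\qquad\partial_su+b_\infty\partial_yu+\tfrac12\sigma_\infty^2\partial_y^2u=0\quad\mbox{for a.e. }s.
\end{equation}
By \eqref{eq:Tanaka}, $Y_s=Y_0+M_s+m(s)+H_s$, where
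\[
H_s:=\int_0^s\big(\one_{\{X_r>L\}}b(r,X_r)-b_\infty(r)\big)dr+\frac12\ell_s^L .
\]
Lemma~\ref{lem:occ}(i), (ii) and \eqref{eq:K} give
\begin{equation}\label{eq:H}
E\int_0^t|dH_s|\le C\Big(1+\int_0^t\eta(y)dy\Big).
\end{equation}

\begin{lem}\label{lem:first}
It holds that
\[
\Big|E[u(t/2,Y_{t/2})]-u(0,Y_0)-E\int_0^{t/2}\partial_yu(s,Y_s)dH_s\Big|\le C\big(t^{-1}+R_2(t)\big).
\]
\end{lem}

\begin{proof}
By It\^o's formula and \eqref{eq:du}, the expression inside the absolute value equals
\[
\frac12E\int_0^{t/2}\partial_y^2u(s,Y_s)\big(\one_{\{X_s>L\}}\sigma(s,X_s)^2-\sigma_\infty(s)^2\big)ds .
\]
The integrand is bounded by $Ct^{-1}(\one_{\{X_s\le L\}}+\varepsilon(X_s)\one_{\{X_s>L\}})$. Now apply \eqref{eq:K} and Lemma~\ref{lem:occ}(ii).
\end{proof}

\begin{lem}\label{lem:second}
It holds that
\[
\big|P(X_t\in A)-E[u(t/2,Y_{t/2})]\big|\le C\big(t^{-1}+\sqrt t\,\eta(y_t)+\varepsilon(y_t)+R_3(t)\big).
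\]
If $A$ is a half-line, the term $R_3(t)$ may be omitted.
\end{lem}

\begin{proof}
Put $\bar\sigma(s,y):=\sigma(s,y\vee y_t)$ and $\bar b(s,y):=b(s,y\vee y_t)$. Let $\bar X$ solve the SDE with these coefficients and $\bar X_{t/2}=y$, and let $\bar u(y):=P(\bar X_t\in A)$. By localization and Lemma~\ref{lem:occ}(iii),
\[
\big|P(X_t\in A)-E[\bar u(Y_{t/2})]\big|\le C/t .
\]
It remains to bound $|\bar u(y)-u(t/2,y)|$ uniformly in $y$.

The Girsanov transform which replaces $\bar b$ by $b_\infty$ on $[t/2,t]$ has relative entropy at most $t\eta(y_t)^2/(4\sigma_1^2)$. By Pinsker's inequality it changes $\bar u(y)$ by at most $C\sqrt t\,\eta(y_t)$. We may therefore assume $\bar b=b_\infty$.

Let $\tau:=v(t)-v(t/2)$. For $r\in[0,1]$, define $s_r$ by $v(s_r)=v(t/2)+\tau r$, and put $z_r:=y+m(s_r)-m(t/2)$. Then $N_r:=(\bar X_{s_r}-z_r)/\sqrt\tau$ is a martingale as in Section~\ref{sec:pert}, with
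\[
1+a(r,z)=\bar\sigma(s_r,z_r+\sqrt\tau z)^2/\sigma_\infty(s_r)^2 .
\]
Here $\delta\le C\varepsilon(y_t)$ and $w(r)\le C\min\{\varepsilon(y_t),\omega(y_t,\sqrt\tau r)\}$. Note that $\omega(y_t,h)^2\log2\le\int_h^{2h}\omega(y_t,r)^2dr/r$. We use this with $h=2^{-j}\sqrt\tau$ whenever $2h\le\sqrt t$. The number of remaining indices $j\ge0$ is at most $C$, so $\Lambda\le C(\varepsilon(y_t)+R_3(t))$. Since
\[
\bar u(y)=P(z_1+\sqrt\tau N_1\in A),\qquad u(t/2,y)=P(z_1+\sqrt\tau Z\in A),
\]
the two assertions follow from Propositions~\ref{prop:TV}(i) and~\ref{prop:Kol}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:const}}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
By monotonicity, $\sqrt t\,\eta(y_t)\le CR_1(t)$ and $\varepsilon(y_t)\le CR_2(t)$. Since $|Y_0-x|\le K$, \eqref{eq:du} and \eqref{eq:H} give
\[
|u(0,Y_0)-u(0,x)|+E\int_0^{t/2}|\partial_yu(s,Y_s)|\,|dH_s|\le CR_1(t).
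\]
As $u(0,x)=P(x+m(t)+\sqrt{v(t)}Z\in A)$, Lemmas~\ref{lem:first} and~\ref{lem:second} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:const}}]
By \eqref{eq:H}, $E\int_0^\infty|dH_s|<\infty$. Hence $\mu$ exists and equals $Y_0-x+E[H_\infty]$. Since $\eta$ is monotone and integrable, $t\eta(y_t)\to0$. The errors in Lemmas~\ref{lem:first} and~\ref{lem:second} are therefore $o(t^{-1/2})$, uniformly in $A$. By \eqref{eq:du},
\[
\sqrt t\,|\partial_yu(s,Y_s)-\partial_yu(0,x)|\le C\min\Big\{1,\frac{s+|Y_s-x|}{\sqrt t}\Big\},\qquad s\le t/2 .
\]
The right-hand side does not depend on $A$, and its integral against the finite measure $|dH_s|\,dP$ tends to $0$. Thus, uniformly in $A$,
\[
P(X_t\in A)=u(0,x)+\mu\,\partial_yu(0,x)+o(t^{-1/2})=u(0,x+\mu)+o(t^{-1/2}).
\]
This is the first assertion. The second follows from $\dTV(Z+h,Z)=\dK(Z+h,Z)=2\Phi(|h|/2)-1$.
\end{proof}

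\subsection{The Brownian motion on hyperbolic spaces}

Let $d\ge2$ and $\varrho:=(d-1)/2$. Consider the Brownian motion on ${\mathbb H}^d$ generated by half the Laplace-Beltrami operator. Its distance $X_t$ from the starting point satisfies $X_t=B_t+\varrho\int_0^t\coth X_s\,ds$.

\begin{cor}\label{cor:hyp}
For every $d\ge2$, the variables $F_t=(X_t-\varrho t)/\sqrt t$ satisfy
\[
\lim_{t\to\infty}\sqrt t\,\dTV(F_t,Z)=\lim_{t\to\infty}\sqrt t\,\dK(F_t,Z)=\frac1{\sqrt{2\pi}}\Big(\frac{\Gamma'}\Gamma(2\varrho)-\frac{\Gamma'}\Gamma(\varrho)\Big)>0 .
\]
\end{cor}

\begin{proof}
By \eqref{eq:super}, Theorem~\ref{thm:const} applies with $L=1$, $\varepsilon=\omega=0$ and $\eta(y)=\varrho(\coth(y\vee1)-1)$. Since $X_t\to\infty$, we have $\mu=\lim_{t\to\infty}(E[X_t]-\varrho t)$.

Use polar coordinates about the starting point, and let $\vartheta$ be the angle to a fixed direction. The Busemann function
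\[
h=\log\big(e^r\sin^2(\vartheta/2)+e^{-r}\cos^2(\vartheta/2)\big)
\]
has unit gradient and Laplacian $2\varrho$, so its mean at time $t$ is $\varrho t$. By rotational invariance, the value $U$ of $\sin^2(\vartheta/2)$ at time $t$ is independent of $X_t$ and has the beta distribution with parameters $(\varrho,\varrho)$. Dominated convergence gives
\[
E[X_t]-\varrho t=-E\big[\log(U+e^{-2X_t}(1-U))\big]\longrightarrow-E[\log U]=\frac{\Gamma'}\Gamma(2\varrho)-\frac{\Gamma'}\Gamma(\varrho).\qedhere
\]
\end{proof}

\section{Sharpness of Theorem~\ref{thm:main}}\label{sec:sharp}

In this section $x=0$, $L=1$ and $\sigma_\infty=b_\infty=1$, so that $F_t=(X_t-t)/\sqrt t$. Let $\varepsilon,\eta:\R\to(0,1]$ be arbitrary nonincreasing functions. Constants may depend on them.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item If $\sigma=1$ and $b=1+\eta(y)$, then $\dK(F_t,Z)\ge c(1\wedge R_1(t))$ for $t\ge1$.
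\item If $\sigma=1+\varepsilon(y)$ and $b=1$, then $\dK(F_t,Z)\ge cR_2(t)$ for $t\ge1$.
\item Let $0\le\omega(y,r)\le\varepsilon(y)$, where $\omega$ is nonincreasing in $y$, and concave and nondecreasing in $r$. Put $W(t):=(\int_0^{\sqrt t}\omega(2t,r)^2dr/r)^{1/2}$. For every sequence of times tending to infinity, there are a subsequence $(t_n)$ and a smooth $\sigma$ such that Assumption~{\rm\ref{ass1}} holds with $b=1$ and
\[
\dTV(F_{t_n},Z)\ge c(1\wedge W(t_n))-Ct_n^{-3/4}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\rm
Take smooth $\varepsilon$ and $\eta$ which are constant on $(-\infty,0]$ and equal $y^{-\alpha}$ and $y^{-\beta}$ for large $y$. Then (i) and (ii) show that $t^{-\alpha}+r_\beta(t)$ is the optimal order in the class \eqref{eq:KSdecay}, and that the central limit theorem can fail for $\beta\le\frac12$.

If $\omega(2y,r)\ge c\,\omega(y,r)$, then $W$ is comparable to $R_3$. The choice $\omega(y,r)=\varepsilon(y)\wedge r$ shows that the factor $\sqrt{\log t}$ in Corollary~\ref{cor:power}(iii) cannot be removed for $\alpha\le\frac12$, even when $\partial_y\sigma$ is bounded.
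\end{rem}

\subsection{Proof of Theorem~\ref{thm:sharp}(i) and (ii)}

(i) We have $X_t-t=B_t+\int_0^t\eta(X_s)ds$. On the event $G:=\{B_s\le1+s\mbox{ for all }s\le t\}$ we have $X_s\le1+3s$, so the integral is at least
\[
D:=\int_0^t\eta(1+3s)ds\ge c\sqrt t\,R_1(t).
\]
The reflection principle for the Brownian bridge gives $P(G^c\mid B_t=z)=e^{-2(1+t-z)/t}\le e^{-2}$ for $z\le0$. Hence
\[
P(F_t>0)-\tfrac12\ge P(\{-D<B_t\le0\}\cap G)\ge(1-e^{-2})\big(\Phi(D/\sqrt t)-\tfrac12\big)\ge c(1\wedge R_1(t)).
\]

(ii) The martingale $N_s:=X_s-s$ satisfies $E[N_s^2]\le4s$ and $E[N_s^4]\le Cs^2$. Since $P(N_s\le s+4)\ge\frac34$, we have $E[\varepsilon(X_s)]\ge\frac34\varepsilon(2s+4)$. Separating the event $\{N_s<-s/2\}$, we also get $E[\varepsilon(X_s)N_s^2]\le4s\varepsilon(s/2)+C$. Therefore, for $t\ge1$,
\begin{equation}\label{eq:low2}
E\int_0^t\varepsilon(X_s)ds\ge ctR_2(t),\qquad E\int_0^t\varepsilon(X_s)N_s^2ds\le Ct^2R_2(t).
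\end{equation}
Let $k\ge2$. The inequality $(1-r)e^{-r/2}\ge1-\frac32r$ for $r\ge0$ implies
\[
-g_{kt-s}''(z)\ge(kt)^{-3/2}\big(c-Cz^2/(kt)\big),\qquad s\le t,
\]
with $c$ and $C$ independent of $k$. Since $2\varepsilon\le\sigma^2-1\le3\varepsilon$, It\^o's formula and \eqref{eq:low2} yield
\begin{align*}
g_{kt}(0)-E[g_{(k-1)t}(N_t)]&=-\frac12E\int_0^t(\sigma(X_s)^2-1)g_{kt-s}''(N_s)ds\\
&\ge k^{-3/2}t^{-1/2}(c-C/k)R_2(t).
\end{align*}
On the other hand, $g_{kt}(0)=E[g_{(k-1)t}(\sqrt tZ)]$. Integrating by parts, we see that the left-hand side is at most $\|g_{(k-1)t}'\|_1\dK(F_t,Z)\le Ct^{-1/2}\dK(F_t,Z)$. A large fixed $k$ gives (ii).\qed

\subsection{Proof of Theorem~\ref{thm:sharp}(iii)}

We first construct a perturbation on $[0,1]$. Fix a nonzero $\phi\in C_c^\infty((1,2))$ with $0\le\phi\le1$. Given $1\le j_0\le J$ and $\frac12\ge a_{j_0}\ge\dots\ge a_J\ge0$, set $a_j:=0$ for all other $j$, and put
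\[
a(s,z):=\sum_ja_j\phi(4^j(1-s))\cos(2^jz),\qquad A:=\Big(\sum_ja_j^2\Big)^{\frac12}.
\]
For each $s$ at most one term is nonzero, and all terms vanish for $s\notin(\frac12,1)$. Let $N$ solve $dN_s=\sqrt{1+a(s,N_s)}\,dB_s$ with $N_0=0$. In the notation of Section~\ref{sec:pert},
\[
w(2^{-k})^2\le\max_ja_j^2(2\wedge2^{j-k})^2\le4a_{k\vee j_0}^2+\sum_{j\le k}4^{j-k}a_j^2 ,
\]
so $\Lambda\le C_{j_0}A$.

From $g_u*(e^{i\xi\cdot}g_{1-u})(y)=g_1(y)e^{i\xi(1-u)y-\xi^2u(1-u)/2}$ we obtain
\[
p^{(1)}(y)=\frac12\sum_ja_j\int_0^1\phi(4^ju)e^{-4^ju(1-u)/2}\,\partial_y^2\big[g_1(y)\cos(2^j(1-u)y)\big]du .
\]
The $j$-th integral extends over $4^{-j}<u<2\cdot4^{-j}$. Hence, with $c_\phi:=\frac12\int\phi(r)e^{-r/2}dr>0$,
\[
\Big|p^{(1)}(y)+c_\phi g_1(y)\sum_ja_j\cos(2^jy)\Big|\le C\sum_j2^{-j}a_j\le C2^{-j_0}A,\qquad|y|\le\pi .
\]
Lacunary sums satisfy $\int_{-\pi}^\pi|\sum_ja_j\cos(2^jy)|dy\ge cA$ \cite[Chapter V, Theorem 8.20]{Zy59}. So we can fix an absolute $j_0$ for which $\|p^{(1)}\|_1\ge cA$. By Proposition~\ref{prop:TV}(ii), there is $\theta_0\in(0,\frac12]$ such that
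\begin{equation}\label{eq:low3}
\dTV(N_1,Z)\ge cA\qquad\mbox{whenever }A\le\theta_0 .
\end{equation}

Next we choose the amplitudes for a given $t$. Put $\omega_j:=\omega(2t,2^{-j}\sqrt t)$. Monotonicity and concavity give $W(t)^2\le\sum_{j\ge0}\omega_j^2\le4^{j_0}\sum_{j\ge j_0}\omega_j^2$. Choose $J$ with
\[
S:=\Big(\sum_{j=j_0}^J\omega_j^2\Big)^{\frac12}\ge2^{-j_0-1}(1\wedge W(t)),
\]
and let $a_j:=\theta\omega_j/(1\vee S)$ for $j_0\le j\le J$, where $\theta\le\theta_0$ is fixed below. Then $A=\theta(1\wedge S)$. Denote the resulting function and martingale by $a^t$ and $N^t$. By \eqref{eq:low3},
\begin{equation}\label{eq:low4}
\dTV(N_1^t,Z)\ge c\theta(1\wedge W(t)).
\end{equation}

Take a subsequence with $t_1\ge16$ and $t_{n+1}\ge t_n^4$, and put $t_0:=0$. Take a smooth $\chi$ with $\one_{(-\infty,3/2]}\le\chi\le\one_{(-\infty,2)}$, and define $\sigma>0$ by
\[
\sigma(s,y)^2:=1+\sum_{n\ge1}\chi(y/t_n)\,a^{t_n}\big(s/t_n,(y-s)/\sqrt{t_n}\big).
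\]
At each time $s$ at most one pair $(n,j)$ contributes, and then $\sigma(s,y)=1$ for $y\ge2t_n$. For $y<2t_n$ we have $|\sigma(s,y)-1|\le\omega_j\le\varepsilon(y)$. By concavity, for $|z-z'|=r$,
\[
|\sigma(s,z)-\sigma(s,z')|\le C\theta\omega_j\big(1\wedge2^jr/\sqrt{t_n}\big)\le C\theta\,\omega(2t_n,r).
\]
Thus Assumption~\ref{ass1} holds if $\theta$ is a small absolute constant.

Finally, let $t=t_n$. Since $\sigma=1$ during $[t_{n-1},t/2]$, the variable $X_{t/2}-t/2$ is the sum of a centered variable of variance at most $2t_{n-1}$ and an independent centered normal variable of variance $t/2-t_{n-1}$. The same is true of $\sqrt tN^t_{1/2}$. For Borel sets $D$, the function $z\mapsto P(z+\sqrt{t/2-t_{n-1}}Z\in D)$ has second derivative bounded by $C/t$. By Taylor's formula, the two laws are at total variation distance at most $Ct_{n-1}/t\le Ct^{-3/4}$.

For $s\in[\frac12,1]$, the process $(X_{st}-st)/\sqrt t$ solves the same SDE as $N^t$ as long as $X\le3t/2$. Doob's inequality gives $P(\sup_{s\le t}X_s\ge3t/2)\le C/t$. By localization, $\dTV(F_t,N_1^t)\le Ct^{-3/4}$, and \eqref{eq:low4} proves (iii).\qed

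\section{Case of time-independent coefficients}\label{sec:hom}

In this section the coefficients need not be continuous, and they need not converge at infinity. Constants may depend on the equation and on $x$.

\begin{ass}\label{ass2}
The coefficients $\sigma$ and $b$ do not depend on $t$, and Assumption~{\rm\ref{ass0}} holds with $L\ge x$.
\end{ass}

The condition $L\ge x$ is harmless, since $L$ can be increased by Lemma~\ref{lem:occ}(i). Put $\tilde\sigma(y):=\sigma(y\vee L)$, $\tilde b(y):=b(y\vee L)$ and $Q(y):=\int_L^y2\tilde b\tilde\sigma^{-2}dz$, and define
\begin{align*}
\rho(y)&:=\frac2{\tilde\sigma(y)^2}\int_y^\infty e^{Q(y)-Q(z)}dz,&\kappa(y)&:=\int_{-\infty}^y\frac2{\tilde\sigma(z)^2}e^{Q(z)-Q(y)}dz,\\
\Theta(y)&:=\int_L^y\rho\,dz,&V(y)&:=\int_L^y\tilde\sigma^2\kappa^2\rho\,dz .
\end{align*}
The functions $\rho$ and $\kappa$ lie between two positive constants, and almost everywhere
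\begin{equation}\label{eq:ODE}
\tilde b\rho-\tfrac12(\tilde\sigma^2\rho)'=1,\qquad\tilde b\kappa+\tfrac12\tilde\sigma^2\kappa'=1 .
\end{equation}
In particular, $\Sigma_t:=V(\Theta^{-1}(t))$ is Lipschitz in $t$ and comparable to $t$.

\begin{thm}\label{thm:hom}
Under Assumption~{\rm\ref{ass2}}, it holds that
\[
\dTV\Big(\frac{\Theta(X_t)-t}{\sqrt{\Sigma_t}},\ Z\Big)\le\frac C{\sqrt t},\qquad t\ge1 .
\]
\end{thm}

Now let $\sigma_\infty$ and $b_\infty$ be any positive constants. Define $F_t$ by \eqref{eq:F}, and put
\[
\Delta(y):=\frac1{\sqrt y}\Big|\Theta(y)-\frac y{b_\infty}\Big|+\Big|\frac{V(y)}y-\frac{\sigma_\infty^2}{b_\infty^3}\Big|+\frac1{\sqrt y}\int_y^{y+\sqrt y}\Big|\rho(z)-\frac1{b_\infty}\Big|dz .
\]
The three terms measure the errors in the mean, in the variance and in the local density.

\begin{thm}\label{thm:iff}
Let Assumption~{\rm\ref{ass2}} hold.
\begin{enumerate}
\item Let $0<\gamma\le\frac12$. Then $\dTV(F_t,Z)=O(t^{-\gamma})$ as $t\to\infty$ if and only if $\Delta(y)=O(y^{-\gamma})$ as $y\to\infty$. In particular, \eqref{eq:BE} holds if and only if $\sup_{y\ge L}\sqrt y\,\Delta(y)<\infty$.
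\item If Assumption~{\rm\ref{ass1}} also holds, then $\dTV(F_t,Z)\le C(R_1(t)+R_2(t))$ for $t\ge1$.
\end{enumerate}
\end{thm}

\begin{rem}\rm
The criterion can hold without convergence of the coefficients. Let $\sigma$ be smooth, positive and periodic, and suppose that $b=b_\infty+\sigma\sigma'>0$. Since $\sigma^2\rho$ is bounded, \eqref{eq:ODE} forces $\rho=1/b_\infty$ on $[L,\infty)$. Also, $\kappa$ is periodic there up to an exponentially decaying error. Hence $V(y)=cy+O(1)$, and \eqref{eq:BE} holds with $\sigma_\infty^2=cb_\infty^3$.
\end{rem}

\subsection{Estimates of hitting times}

Let $\tilde X$ be the diffusion with coefficients $\tilde\sigma$ and $\tilde b$, started from $z$ under $P_z$. Let $\tau_y$ and $\tilde\ell^y$ be its hitting time of $y$ and its local time at $y$. Put $h(z,y):=P_z(\tau_y<\infty)$. Then $h(z,y)=1$ for $z\le y$, and $h(z,y)\le e^{-\lambda(z-y)}$ by \eqref{eq:super}. The scale function gives $h(z,y)=\int_z^\infty e^{-Q}/\int_y^\infty e^{-Q}$ for $z\ge y$. The It\^o-Tanaka formula for $h(\tilde X_s,y)$ then yields the usual expression for the Green function:
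\begin{equation}\label{eq:Green}
E_z[\tilde\ell^y_\infty]=\tilde\sigma(y)^2\rho(y)h(z,y).
\end{equation}

\begin{lem}\label{lem:hit}
The following hold uniformly in $z\le y$.
\begin{enumerate}
\item $E_z[\tau_y]=\Theta(y)-\Theta(z)+O(1)$ and ${\rm Var}_z(\tau_y)=V(y)-V(z)+O(1)$.
\item If $1\le y-z\le2$, then $E_z[\tau_y^3]\le C$ and $|E_z[e^{i\xi\tau_y}]|\le C\xi^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For bounded Borel $f$, the occupation formula, the strong Markov property and \eqref{eq:Green} give
\[
E_z\int_0^{\tau_y}f(\tilde X_s)ds=\int_{-\infty}^yf(r)\rho(r)\big(h(z,r)-h(y,r)\big)dr=\int_z^yf\rho\,dr+O(\|f\|_\infty).
\]
The choice $f=1$ gives the mean. By \eqref{eq:ODE} and It\^o's formula,
\[
\tau_y=\int_z^y\kappa\,dr-\int_0^{\tau_y}(\kappa\tilde\sigma)(\tilde X_s)dB_s .
\]
So the choice $f=\tilde\sigma^2\kappa^2$ gives the variance.

The moment bound in (ii) follows from $P_z(\tau_y>s)\le P_z(\tilde X_s\le y)$ and \eqref{eq:super}. For the characteristic function, first let $\frac14\le y-z\le\frac12$. The function $\varphi(r):=E_r[e^{i\xi\tau_y}]$ solves $(e^Q\varphi')'=-2i\xi\tilde\sigma^{-2}e^Q\varphi$ on $(z,y)$. Its modulus is at most $1$, and is nondecreasing by the strong Markov property. Let $\chi(r):=(r-z)\wedge(y-r)$ and $k:=e^{Q-Q(z)}$, so that $1\le k\le C$ on $[z,y]$. Multiplying the equation by $\chi^2\bar\varphi$ and integrating, we get
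\[
\int_z^yk\chi^2|\varphi'|^2dr-2i\xi\int_z^yk\tilde\sigma^{-2}\chi^2|\varphi|^2dr=-2\int_z^yk\chi\chi'\bar\varphi\varphi'\,dr .
\]
If $I$ denotes the first integral, the right-hand side has modulus at most $C\sqrt I$. The real part gives $I\le C$, and then the imaginary part gives $|\xi||\varphi(z)|^2\le C$. If $1\le y-z\le2$, then $\tau_y$ is a sum of four independent passage times of this kind, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}

It suffices to consider large $t$. Let $\nu_t$ be the law of $\Theta^{-1}(t+\sqrt{\Sigma_t}Z)$, which has the density $\rho(y)g_{\Sigma_t}(\Theta(y)-t)$. We must show that $\dTV(X_t,\nu_t)\le C/\sqrt t$.

We first prove this for $\tilde X$ started from $z\in[x,L+1]$. Let $\zeta_y$ be independent of $\tilde X$, with law $E_y[d\tilde\ell_s^y]/E_y[\tilde\ell_\infty^y]$. By \eqref{eq:Green} and \eqref{eq:super},
\[
P(\zeta_y>s)=E_y[h(\tilde X_s,y)]\le e^{-\lambda b_1s/2}.
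\]
For $y\ge z+3$, divide $[z,y]$ into $n=\lfloor y-z\rfloor$ equal intervals and add $\zeta_y$ to the first passage time. This writes $\tau_y+\zeta_y$ as a sum of $n$ independent variables. By Lemma~\ref{lem:hit}(ii), Proposition~\ref{prop:LLT} applies to this sum. In particular, it has a continuous density $f_y$, bounded uniformly in $y$.

Let $f$ and $k$ be continuous with compact supports, that of $f$ lying in $(z+3,\infty)$. The occupation formula, the strong Markov property at $\tau_y$ and \eqref{eq:Green} give
\[
\int_0^\infty k(s)E_z[f(\tilde X_s)]ds=\int\frac{f(y)}{\tilde\sigma(y)^2}E_z\Big[\int_0^\infty k(s)d\tilde\ell_s^y\Big]dy=\int_0^\infty k(s)\int f(y)\rho(y)f_y(s)\,dy\,ds .
\]
By continuity in $s$, the density of $\tilde X_t$ on $(z+3,\infty)$ is $\rho(y)f_y(t)$ for every $t>0$.

Let $y\in D_t:=[b_1t/2,2b_2t]$, so that $n$ is comparable to $t$. By Lemma~\ref{lem:hit}(i), the mean of $\tau_y+\zeta_y$ is $\Theta(y)+O(1)$. Its variance $V(y)+O(1)$ is comparable to $t$ and differs from $\Sigma_t$ by at most $C(1+|\Theta(y)-t|)$. Proposition~\ref{prop:LLT} and the mean value theorem for $(v,r)\mapsto g_v(r)$ give
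\[
|f_y(t)-g_{\Sigma_t}(\Theta(y)-t)|\le\frac C{t+(\Theta(y)-t)^2},\qquad y\in D_t .
\]
The integral of the right-hand side against $\rho(y)dy=d\Theta(y)$ is at most $C/\sqrt t$. Moreover, $P_z(\tilde X_t\notin D_t)\le C/t$ by Chebyshev's inequality. Since both laws have mass one,
\begin{equation}\label{eq:whole}
\dTV\big(P_z(\tilde X_t\in\cdot),\nu_t\big)\le C/\sqrt t,\qquad z\in[x,L+1].
\end{equation}

We now compare $X$ with $\tilde X$. Fix a Borel set $A$ and put $u(s,z):=P_z(\tilde X_{t-s}\in A)$. For $r,r'\in[t/2,t]$ we have $\dTV(\nu_r,\nu_{r'})\le C|r-r'|/\sqrt t$, since this is a distance between two normal laws. So \eqref{eq:whole} implies
\begin{equation}\label{eq:osc}
|u(s,z)-u(s',z')|\le C\frac{1+|s-s'|}{\sqrt t},\qquad s,s'\le t/2,\quad z,z'\in[x,L+1].
\end{equation}
By localization and Lemma~\ref{lem:occ}(iii),
\begin{equation}\label{eq:half}
|P(X_t\in A)-E[u(t/2,X_{t/2})]|\le C/t .
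\end{equation}

Put $T_0:=0$, and for $k\ge0$ let
\[
S_k:=\inf\{s\ge T_k:X_s=L+1\},\qquad T_{k+1}:=\inf\{s\ge S_k:X_s=L\}.
\]
On $[S_k,T_{k+1}]$ the process $X$ evolves as $\tilde X$. Hence $P(T_k<\infty)\le e^{-\lambda k}$, and the increment of $u(s,X_s)$ over $[S_k,T_{k+1}]\cap[0,t/2]$ has mean zero. The increment over an interval $[T_k,S_k]\subset[0,t/2]$ is bounded by \eqref{eq:osc}. At most one interval $[T_k,S_k)$ contains $t/2$, and in that case $X_{t/2}\le L+1$. Summing, we obtain
\begin{align*}
&|E[u(t/2,X_{t/2})]-u(0,x)|\\
&\quad\le P(X_{t/2}\le L+1)+\frac C{\sqrt t}\Big(\sum_{k\ge0}e^{-\lambda k}+E\int_0^\infty\one_{\{X_s\le L+1\}}ds\Big)\le\frac C{\sqrt t},
\end{align*}
by Lemma~\ref{lem:occ} and \eqref{eq:K}. Together with \eqref{eq:half} and \eqref{eq:whole} for $z=x$, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:iff}}

Again let $t$ be large. Put $\Sigma_t^0:=\sigma_\infty^2t/b_\infty^2$ and $\Theta_0(y):=y/b_\infty$. The law $\nu_t^0$ of $b_\infty t+\sigma_\infty\sqrt tZ$ has the density $b_\infty^{-1}g_{\Sigma_t^0}(\Theta_0(y)-t)$. A shift by $x$ moves this law by at most $C/\sqrt t$, so Theorem~\ref{thm:hom} gives
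\begin{equation}\label{eq:red}
|\dTV(F_t,Z)-\dTV(\nu_t,\nu_t^0)|\le C/\sqrt t .
\end{equation}
Fix $C_1\ge1$ such that $\Theta(y)\wedge\Theta_0(y)\ge2t$ for $y\ge C_1t$ and $t\ge1$. Define
\begin{align*}
I_t&:=\int|\rho(y)-b_\infty^{-1}|\,g_{\Sigma_t^0}(\Theta_0(y)-t)\,dy,\\
J_t&:=\frac{|\Sigma_t-\Sigma_t^0|}t+\frac1{\sqrt t}\Big(1+\sup_{0\le y\le C_1t}|\Theta(y)-\Theta_0(y)|\Big).
\end{align*}
We claim that
\begin{equation}\label{eq:IJ}
|2\dTV(\nu_t,\nu_t^0)-I_t|\le C\int|g_{\Sigma_t}(\Theta(y)-t)-g_{\Sigma_t^0}(\Theta_0(y)-t)|\,dy\le CJ_t .
\end{equation}
The first inequality is the triangle inequality. For the second, replacing $\Sigma_t$ by $\Sigma^0_t$ costs at most $C|\Sigma_t-\Sigma_t^0|/t$, because $dy\le Cd\Theta(y)$. The region outside $[0,C_1t]$ contributes at most $C/t$. On $[0,C_1t]$ we interpolate along $\Theta_r:=r\Theta+(1-r)\Theta_0$, $0\le r\le1$. Since $\Theta_r'\ge c$, we have $\int|g_{\Sigma_t^0}'(\Theta_r(y)-t)|dy\le C/\sqrt t$, and \eqref{eq:IJ} follows.

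(i) If $\Theta(y)-\Theta_0(y)=O(y^{1/2-\gamma})$, then $\Sigma_t=V(b_\infty t)+O(t^{1/2-\gamma})$. So the first two terms of $\Delta(y)$ are $O(y^{-\gamma})$ if and only if $J_t=O(t^{-\gamma})$.

The third term is $O(y^{-\gamma})$ if and only if $I_t=O(t^{-\gamma})$. Indeed, at $y=b_\infty t$ it is at most $CI_t$. For the converse, cover $[b_\infty t/2,2b_\infty t]$ by consecutive intervals of length $\sqrt{b_\infty t/2}$ and sum against the Gaussian weight; the rest of the line contributes $O(1/t)$. Sufficiency now follows from \eqref{eq:red} and \eqref{eq:IJ}.

Suppose conversely that $\dTV(F_t,Z)=O(t^{-\gamma})$. Comparing distribution functions in \eqref{eq:red}, we get
\[
\sup_y\Big|\Phi\Big(\frac{\Theta(y)-t}{\sqrt{\Sigma_t}}\Big)-\Phi\Big(\frac{\Theta_0(y)-t}{\sqrt{\Sigma_t^0}}\Big)\Big|=O(t^{-\gamma}).
\]
The choice $y=b_\infty t$ gives $\Theta(y)-\Theta_0(y)=O(y^{1/2-\gamma})$. The choice $y=b_\infty(t+\sqrt{\Sigma_t^0})$ then gives $\Sigma_t^0/\Sigma_t=1+O(t^{-\gamma})$. Thus $J_t=O(t^{-\gamma})$, and \eqref{eq:IJ} yields $I_t=O(t^{-\gamma})$. This proves necessity.

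(ii) Let $y\ge L$ and $e:=\varepsilon+\eta$. On $[y,\infty)$ we have $Q'\ge c$ and $|Q'-2b_\infty/\sigma_\infty^2|\le Ce(y)$. The definition of $\rho$ then gives $|\rho(y)-b_\infty^{-1}|\le Ce(y)$, and so $I_t\le C(e(b_\infty t/2)+1/t)$.

Integrating the first identity in \eqref{eq:ODE}, we get $|\Theta(y)-\Theta_0(y)|\le C(1+\int_0^y\eta\,dz)$. By the second identity, $k:=\kappa-b_\infty^{-1}$ satisfies $|k'+Q'k|\le C\eta$, and hence $\int_L^y|k|dz\le C(1+\int_0^y\eta\,dz)$. Therefore
\[
|V(y)-\sigma_\infty^2y/b_\infty^3|\le C\Big(1+\int_0^ye(z)dz\Big).
\]
By the monotonicity of $\varepsilon$ and $\eta$, these bounds give $I_t+J_t\le C(R_1(t)+R_2(t))$. Now (ii) follows from \eqref{eq:red} and \eqref{eq:IJ}.\qed

\appendix
\section{Appendix}

The following nonuniform local limit theorem is of a classical kind (cf.\ \cite[Chapter VII]{Pe75}). We prove it to make the uniformity of the constants clear.

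\begin{prop}\label{prop:LLT}
Let $n\ge3$, and let $U_1,\dots,U_n$ be independent with $E[|U_k|^3]\le M$ and $|E[e^{i\xi U_k}]|\le M\xi^{-2}$. Let $\mu$ and $v$ be the mean and the variance of their sum. Then $cn\le v\le Cn$, and the sum has a continuous density $f$ with
\[
|f(s)-g_v(s-\mu)|\le\frac C{n+(s-\mu)^2},\qquad s\in\R .
\]
The constants depend only on $M$.
\end{prop}

\begin{proof}
Let $\varphi_k$ be the characteristic function of $U_k-E[U_k]$. We have $|\varphi_k(\xi)|\le\frac12$ for $\xi^2\ge2M$. Iterating $1-|\varphi_k(2\xi)|^2\le4(1-|\varphi_k(\xi)|^2)$, we get $1-|\varphi_k(\xi)|^2\ge c(1\wedge\xi^2)$. In particular, $c\le{\rm Var}(U_k)\le C$.

Put $\varphi:=\prod_k\varphi_k$ and $D(\xi):=\varphi(\xi)-e^{-v\xi^2/2}$. For a small $\xi_0=\xi_0(M)$ and $|\xi|\le\xi_0$, Taylor's formula gives $\varphi=e^{-v\xi^2/2+h}$, where $|h|\le v\xi^2/4$ and $|h^{(j)}|\le Cn|\xi|^{3-j}$ for $j=0,1,2$. Hence
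\[
n|D|+|D''|\le C\sqrt n\,e^{-cn\xi^2},\qquad|\xi|\le\xi_0 .
\]
The derivative $\varphi''$ is a sum of $n^2$ products, each with at least $n-2$ undifferentiated factors. So $n|D|+|D''|\le Cn^2e^{-cn}\xi^{-2}$ for $|\xi|>\xi_0$. It follows that $\|nD-D''\|_1\le C$, and Fourier inversion gives the assertion.
\end{proof}

\end{document}
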